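\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}

\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\e}{\varepsilon}
\newcommand{\ba}{\mathbf a}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bW}{\mathbf W}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rig}{rig}
\DeclareMathOperator{\dfc}{def}
\DeclareMathOperator{\tab}{tab}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\val}{val}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

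\title[Ultrapowers of Kirchberg algebras]{Ultrapowers and relative commutants of Kirchberg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly how the relative commutant and the ultrapower of a Cuntz algebra depend on the ultrafilter: the ultrapower of arithmetic is a complete invariant. We also prove that two unital UCT Kirchberg algebras are elementarily equivalent if and only if their K-theories are equivalent in weak second-order logic.
\end{abstract}

\maketitle

By a \emph{Kirchberg algebra} we mean a unital, separable, nuclear, simple and purely infinite C*-algebra. The Universal Coefficient Theorem (UCT) is assumed only where it is mentioned. We refer to \cite{Ror} for these algebras and to \cite{BYBHU,Memoir} for continuous model theory.

The letters $\cU$ and $\cV$ stand for nonprincipal ultrafilters on $\bbN$. We write $A^{\cU}$ for the norm ultrapower of $A$ and
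\[
F_{\cU}(A)=A'\cap A^{\cU}
\]
for the relative commutant. Both are basic tools in the classification of Kirchberg algebras (\cite{KP}, \cite{Kir:Central}). Kirchberg asked whether $F_{\cU}(A)$ depends on $\cU$, and by \cite{Farah} for these algebras it does if and only if the Continuum Hypothesis fails. Our first theorem says which ultrafilters give the same algebra. Here $\bbN^{\cU}$ is the ultrapower of the semiring $(\bbN,+,\cdot)$.

\begin{thm}\label{T1}
Let $A$ be a UCT Kirchberg algebra with finitely generated K-theory, for example $\cO_2$ or $\cO_\infty$. For all $\cU$ and $\cV$ the following are equivalent.
\begin{enumerate}
\item $F_{\cU}(A)\cong F_{\cV}(A)$.
\item $A^{\cU}\cong A^{\cV}$.
\item $\bbN^{\cU}\cong\bbN^{\cV}$.
\end{enumerate}
Each of (1) and (2) implies (3) for an arbitrary Kirchberg algebra $A$.
\end{thm}

The second theorem describes the dependence on $A$. Two C*-algebras are elementarily equivalent, $A\equiv B$, exactly when they have isomorphic ultrapowers with respect to some ultrafilter on some set. For separable algebras the Continuum Hypothesis makes this equivalent to $A^{\cU}\cong B^{\cU}$. Let $K(A)$ be the pair of groups $K_0(A)$, $K_1(A)$ with the distinguished element $[1_A]$. Let $K^w(A)$ be obtained from it by adding, for each finite product of copies of $K_0(A)$ and $K_1(A)$, a sort for the finite subsets of this product and the membership relation. The first-order theory of $K^w(A)$ is the \emph{weak second-order theory} of $K(A)$.

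\begin{thm}\label{T2}
For UCT Kirchberg algebras $A$ and $B$ the following are equivalent.
\begin{enumerate}
\item $A\equiv B$.
\item $K(A)$ and $K(B)$ have the same weak second-order theory.
\end{enumerate}
The implication from (1) to (2) holds without the UCT.
\end{thm}

\begin{corollary}\label{C3}
Let $A$ be a UCT Kirchberg algebra with finitely generated K-theory and let $B$ be any separable nuclear C*-algebra satisfying the UCT. Then $A^{\cU}\cong B^{\cV}$ if and only if $A\cong B$ and $\bbN^{\cU}\cong\bbN^{\cV}$.
\end{corollary}

In particular, ultrapowers of Kirchberg algebras are not classified by their own K-theory (Corollary~\ref{C:example}). We also show that every Kirchberg algebra has an undecidable theory, and that the theory of $\cO_2$ has the Turing degree of true arithmetic (Corollary~\ref{C:degree}).

The invariant of $\cU$ that Farah extracted in \cite{Farah}, from gaps in the ordering of projections, is the coinitiality of $\bbN^{\cU}\setminus\bbN$. His theorem was extended to all infinite-dimensional separable C*-algebras in \cite{FHS}, and the number of ultrapowers and relative commutants was studied in \cite{FS}. These proofs use the order property, and they do not decide whether two given ultrafilters yield isomorphic algebras. As for the dependence on $A$, it was known that elementary equivalence does not imply isomorphism (\cite{Omit}), and that the K-groups of a Kirchberg algebra are interpretable in it (see \cite{Memoir}). A version of classification for infinitary logic is given in \cite{PST}. In the tracial setting, Alekseev--Thom \cite{AT} and Ando--Goldbring \cite{AG} have recently found continuum many theories of ultraproducts of matrix algebras.

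The main steps are Propositions~\ref{P:N} and~\ref{P:K}, which interpret $\bbN$ and $K^w(A)$ in $A$. It is well known that spectral gap leads to definability in tracial von Neumann algebras (\cite{Gold}). A Kirchberg algebra has no trace, and we use instead all almost invariant positive functionals at once. The resulting seminorm is definable by duality. Applied to representations of $\mathrm{SL}_3(\bbZ)$, it lets a tuple of fixed length code an arbitrarily large finite set. The interplay of property (T) with finite-dimensional approximation goes back to \cite{Voi} and \cite{Kir:T}. Nuclearity ensures that no tuple codes an infinite set, by an argument in the spirit of \cite{CJ}.

\subsection*{Notational convention}
Unless stated otherwise, $A$ is a Kirchberg algebra. When representing sequences are needed, an element of an ultrapower is written $\bx$ and its coordinates are written $x(j)$. `For most $j$' means for a set of $j$ in $\cU$. For a tuple $u=(u_i)$ we put $\|[x,u]\|=\max_i\|xu_i-u_ix\|$.

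Definable predicates will be called formulas. We may thus quantify over self-adjoint elements of bounded norm, positive contractions, isometries, unitaries and (nonzero) projections; see \cite{Memoir}. These sets are given by stable relations with explicit moduli, so each formula below can be effectively approximated by formulas in the strict sense.

The following facts can be found in \cite{KP}, \cite{Phi:Class} and \cite{Ror}. For the form of (K2) see also \cite{TW}, and for (K4) see \cite{Cuntz} and \cite{Phi:FU}.
\begin{enumerate}
\item[(K1)] Every unital completely positive (u.c.p.) map $A\to A$ is a point-norm limit of maps $x\mapsto s^*xs$, where $s\in A$ is an isometry. In particular, if $b$ is self-adjoint and $\lambda$ is in its spectrum then $s^*bs$ can be made arbitrarily close to $\lambda1$.
\item[(K2)] For every finite $\cF\subseteq A$ and $\delta>0$ there is an isomorphism $\sigma\colon A\to A\otimes\cO_\infty$ with $\|\sigma(a)-a\otimes1\|<\delta$ for $a\in\cF$.
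\item[(K3)] $A\otimes\cO_2\cong\cO_2$. There is a unital embedding of $A$ into $\cO_2$, and any two are approximately unitarily equivalent.
\item[(K4)] Every element of $K_0(A)$ is the class of a nonzero projection of $A$, and nonzero projections over $A$ with the same class are equivalent. Every element of $K_1(A)$ is the class of a unitary of $A$, and the unitaries of class zero are limits of unitaries with finite spectrum.
\item[(K5)] UCT Kirchberg algebras with $K(A)\cong K(B)$ are isomorphic.
\end{enumerate}

Fix generators $g_1,\dots,g_k$ of $\Gamma=\mathrm{SL}_3(\bbZ)$. By property (T) (see \cite{BHV}) there is a rational $0<\gamma\leq1$ such that in every unitary representation of $\Gamma$ the distance from a vector $\xi$ to the fixed vectors is at most $\gamma^{-1}\max_i\|g_i\xi-\xi\|$. For the rest of the paper let
\[
\e=10^{-4},\qquad \eta=(\gamma\e/4)^2.
\]
Let $\rho_0$ be the trivial representation of $\Gamma$. If $p$ is the $l$th prime then $\Gamma$ acts doubly transitively on the projective plane over $\mathbb F_p$. Its representation $\rho_l$ on the functions with sum zero is therefore irreducible, of dimension $p^2+p$. By Bertrand's postulate the numbers $n_l=\dim\rho_l$ satisfy
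\[
n_0=1,\qquad n_l<n_{l+1}\leq6n_l.
\]
Since the $\rho_l$ are inequivalent, the range of $\bigoplus_{l\leq n}\rho_l$ spans $G_n=\bigoplus_{l\leq n}M_{n_l}$.

A $k$-tuple $u$ of unitaries in $A$ is \emph{standard of height $n$} if $u_i$ is the image of $\bigoplus_{l\leq n}\rho_l(g_i)$ under a unital embedding of $G_n$ into $A$. As $n_0=1$, every Kirchberg algebra has standard tuples of every height. Given one, we identify $G_n$ with its image and denote its minimal central projections by $d_0,\dots,d_n$. Averaging over the unitary group of $G_n$ defines a conditional expectation $E\colon A\to G_n'\cap A$. Each summand $d_lE(A)$ is isomorphic to a corner of $A$, and is hence a Kirchberg algebra. Let
\[
\|x\|_E=\|E(x^*x)\|^{1/2}.
\]

\begin{lemma}\label{L:T}
Let $u$ be a standard tuple.
\begin{enumerate}
\item If $\phi$ is a positive functional of norm at most $1$ and $\|\phi\circ\Ad u_i-\phi\|\leq\eta$ for all $i$, then $\|\phi-\phi\circ E\|\leq\e$.
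\item $\|x-E(x)\|_E\leq\gamma^{-1}\|[x,u]\|$ for all $x\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho\colon\Gamma\to G_n$ be the representation with $\rho(g_i)=u_i$.

(1) In the standard form of $A^{**}$ (\cite{Haa}) let $\xi$ be the vector in the positive cone that represents $\phi$, and let $\Gamma$ act by $\rho(g)J\rho(g)J$. The Powers--St\o rmer inequality gives $\|g_i\xi-\xi\|^2\leq\eta$. The projection $\xi'$ of $\xi$ to the fixed vectors thus satisfies $\|\xi-\xi'\|\leq\e/4$, and its vector functional $\phi'$ is within $\e/2$ of $\phi$. We have $\phi'(ax)=\phi'(xa)$ for $a\in\rho(\Gamma)$, and by linearity for $a\in G_n$. Hence $\phi'=\phi'\circ E$, and (1) follows.

(2) Let $\phi$ be a state with $\phi=\phi\circ E$. Then $L^2(A,\phi)$ is a $G_n$-bimodule, on which the unitary group of $G_n$ acts unitarily by conjugation. A vector fixed by $\rho(\Gamma)$ commutes with $G_n$, so the projection to these vectors sends $x$ to $E(x)$. The norm of $x-E(x)$ in $L^2(A,\phi)$ is therefore at most $\gamma^{-1}\|[x,u]\|$. Take the supremum over $\phi$.
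\end{proof}

Now let $u$ be any $k$-tuple of unitaries in any unital C*-algebra. Let $\cS_u$ be the set of positive functionals $\phi$ with $\|\phi\|\leq1$ and $\|\phi\circ\Ad u_i-\phi\|\leq\eta$ for all $i$. For a self-adjoint $y$ put
\[
\Lambda_u(y)=\max_{\phi\in\cS_u}\phi(y),\qquad |y|_u=\max(\Lambda_u(y),\Lambda_u(-y)).
\]
Then $\Lambda_u$ is monotone and sublinear, and $|\cdot|_u$ is a seminorm dominated by the norm. We have
\begin{equation}\label{E:dual}
\Lambda_u(y)=\inf_{b_i=b_i^*}\Bigl(\bigl\|\bigl(y+\textstyle\sum_i(u_ib_iu_i^*-b_i)\bigr)_+\bigr\|+\eta\sum_i\|b_i\|\Bigr).
\end{equation}
To see this, write the norm of the positive part as a maximum over the positive functionals $\phi$ of norm at most $1$, and exchange the infimum and the maximum by the minimax theorem. For a fixed $\phi$ the infimum is $\phi(y)$ if $\phi\in\cS_u$ and $-\infty$ otherwise. Only $\|b_i\|\leq\|y\|/\eta$ matter in \eqref{E:dual}, so on bounded sets $\Lambda_u(y)$ is a formula in $u$ and $y$.

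For a positive contraction $x$ define two more formulas, with $s$ ranging over isometries:
\begin{align*}
\rig_u(x)&=\sup_s\bigl(|s^*xs-x|_u-\eta^{-1}\|[s,u]\|\bigr),\\
\dfc_u(x)&=\sup_s\bigl(1-|s^*xs|_u-\eta^{-1}\|[s,u]\|\bigr).
\end{align*}
Taking $s=1$ shows that both are nonnegative. Hence only isometries with $\|[s,u]\|\leq\eta$ need to be considered.

\begin{lemma}\label{L:std}
Let $u$ be a standard tuple.
\begin{enumerate}
\item $\|E(y)\|\leq|y|_u\leq\|E(y)\|+\e$ for every self-adjoint contraction $y$.
\item $\rig_u(d_l)\leq2\e$ and $\dfc_u(d_l)\leq\e$ for all $l$.
\item For every positive contraction $x$ there is $l$ such that
\[
\|d_lE(1-x)\|\leq\dfc_u(x)+\e.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
All states of the form $\psi\circ E$ belong to $\cS_u$. Together with Lemma~\ref{L:T}(1) this gives (1).

Let $s$ be an isometry with $\|[s,u]\|\leq\eta$ and let $y=s-E(s)$. Then $s^*d_ls-d_l=s^*(d_ly-yd_l)$. The Cauchy--Schwarz inequality and Lemma~\ref{L:T}(2) give
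\[
\|E(s^*d_ls)-d_l\|\leq2\|y\|_E\leq2\eta/\gamma\leq\e,
\]
and (2) follows from (1).

For (3), let $\lambda_l$ be the minimum of the spectrum of $d_lE(x)$ in $d_lE(A)$. By (K1), applied in each summand, there are isometries $s\in E(A)$ such that $E(s^*xs)=s^*E(x)s$ is arbitrarily close to $\sum_l\lambda_ld_l$. They commute with $u$, so (1) implies $1-\dfc_u(x)\leq\max_l\lambda_l+\e$.
\end{proof}

The tuples in the next two lemmas need not be standard. This is essential, because an isomorphism between ultrapowers has no obvious reason to respect standard tuples.

\begin{lemma}\label{L:fin}
For every $k$-tuple $u$ of unitaries in $A$ there is a finite set $T$ of positive contractions such that every positive contraction $x$ with $\rig_u(x)\leq10\e$ satisfies $|x-c|_u\leq11\e$ for some $c\in T$.
\end{lemma}

\begin{proof}
Choose $\delta>0$ with $\delta+2\sqrt\delta/\eta\leq\e/2$. By nuclearity there is a u.c.p.\ map $\Phi\colon A\to A$ of finite rank with $\|\Phi(u_i)-u_i\|\leq\delta$ for all $i$. Let $T$ be a finite $\e/2$-net, for the norm, in the image under $\Phi$ of the positive contractions.

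Given $x$, use (K1) to find an isometry $s$ with $\|s^*ys-\Phi(y)\|\leq\delta$ for $y\in\{x,u_1,\dots,u_k\}$. Then
\[
\|u_is-su_i\|^2=\|2-s^*u_i^*su_i-u_i^*s^*u_is\|\leq4\delta.
\]
Therefore $|\Phi(x)-x|_u\leq\delta+\rig_u(x)+2\sqrt\delta/\eta\leq10\e+\e/2$.
\end{proof}

The following formula looks up a tuple in a finite list. Let $u^1,\dots,u^m$ be $k$-tuples of unitaries. For $m$-tuples of positive contractions put $\Delta(\bar x,\bar y)=\max_i|x_i-y_i|_{u^i}$. A \emph{table} $(v,\bar W)$ consists of a $k$-tuple $v$ of unitaries and an $m$-tuple $\bar W$ of positive contractions. Suppressing these parameters, let
\[
\tab(\bar x)=\inf_{0\leq d\leq1}\Bigl(\dfc_v(d)+\max_{i,\pm}\Lambda_{u^i}\bigl(\pm(x_i-W_i)+d-1\bigr)\Bigr).
\]
By sublinearity, $|\tab(\bar x)-\tab(\bar y)|\leq\Delta(\bar x,\bar y)$.

\begin{lemma}\label{L:tab}
Fix $u^1,\dots,u^m$ in $A$ and nonempty finite sets $L$ and $T$ of $m$-tuples of positive contractions. There is a table such that
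\[
\bigl|\tab(\bar x)-\min_{\bar c\in L}\Delta(\bar x,\bar c)\bigr|\leq2\e\qquad\text{for all }\bar x\in T.
\]
Given a finite $\cF\subseteq A$ and $\delta>0$, we can also arrange that $\|[a,v]\|\leq\delta$ and $\|[a,\bar W]\|\leq\delta+\max_{\bar c\in L}\|[a,\bar c]\|$ for all $a\in\cF$.
\end{lemma}

\begin{proof}
Write $L=\{\bar c^0,\dots,\bar c^n\}$ and fix a standard tuple $v'$ of height $n$ in $\cO_\infty$, with projections $d_l$ and expectation $E$. We first work in $A\otimes\cO_\infty$, with the tuples $u^i\otimes1$ and the table
\[
v=1\otimes v',\qquad W_i=\textstyle\sum_lc^l_i\otimes d_l.
\]
We show that $\tab(\bar x\otimes1)$ is within $\e$ of $\min_l\Delta(\bar x,\bar c^l)$ for every $\bar x$ in $A$, where $\Delta$ is computed in $A$.

For $d=1\otimes d_l$ we have $\dfc_v(d)\leq\e$ and
\[
\pm(x_i\otimes1-W_i)+d-1\leq\pm(x_i-c_i^l)\otimes d_l.
\]
If $\phi\in\cS_{u^i\otimes1}$ then $\phi(\,\cdot\otimes d_l)\in\cS_{u^i}$. Hence $\tab(\bar x\otimes1)\leq\e+\Delta(\bar x,\bar c^l)$.

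Now let $d$ be arbitrary, and take $l$ from Lemma~\ref{L:std}(3) applied to $v$ and $d$. Fix a state $\chi$ of $\cO_\infty$ with $\chi=\chi\circ E$ and $\chi(d_l)=1$. For $\psi\in\cS_{u^i}$ the functional $\phi=\psi\otimes\chi$ is in $\cS_{u^i\otimes1}$, and
\[
\phi(x_i\otimes1-W_i)=\psi(x_i-c_i^l),\qquad\phi(1-d)\leq\dfc_v(d)+\e.
\]
The expression under the infimum is thus at least $\Delta(\bar x,\bar c^l)-\e$.

Finally, pull the table back to $A$ along an isomorphism as in (K2) that is close enough to $a\mapsto a\otimes1$ on $\cF$, on the tuples $u^i$ and on the entries of $T$. The uniform continuity of formulas gives the first assertion, and the commutator estimates are clear from the form of $v$ and $W_i$.
\end{proof}

\L o\'s's theorem does not apply to relative commutants in general. The next lemma is a substitute for it. Its proof adapts the argument of \cite{FHRT} that $F_{\cU}(D)$ is an elementary submodel of $D^{\cU}$ for a strongly self-absorbing $D$.

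\begin{lemma}\label{L:abs}
At arguments and parameters from $F_{\cU}(A)$, each of the formulas $\Lambda$, $\rig$, $\dfc$ and $\tab$ has the same value in $F_{\cU}(A)$ as in $A^{\cU}$.

Moreover, let $m=1$ and let $u$ and the table $(v,W)$ lie in $F_{\cU}(A)$. For every positive contraction $x\in A^{\cU}$ there is a positive contraction $x'\in F_{\cU}(A)$ such that
\[
\rig_u(x')\leq\rig_u(x),\qquad\tab(x')\leq\tab(x),\qquad|x'-x|_u\leq\rig_u(x).
\]
\end{lemma}

\begin{proof}
Write $F=F_{\cU}(A)$. Let $D\subseteq F$ and $D\subseteq D_1\subseteq A^{\cU}$ be separable unital subalgebras. By (K2) there is a unital copy of $\cO_\infty$ in $A^{\cU}$ that commutes with $A$ and $D_1$. In this copy choose a nonzero projection $r$ of class zero, a copy of $\cO_2$ with unit $r$, and an isometry $s_0$ with $s_0s_0^*\leq r$. Let $\iota$ be a unital embedding of $A$ into this $\cO_2$.

By (K3), the maps $\iota$ and $a\mapsto ar$ are approximately unitarily equivalent in $C^*(Ar,\cO_2)\cong A\otimes\cO_2$. This algebra commutes with $D$. By countable saturation there is a unitary $t\in rA^{\cU}r$ that commutes with $D$ and satisfies $t\iota(a)t^*=ar$ for all $a\in A$. Then $\pi(y)=tyt^*$ defines a $*$-homomorphism $\pi\colon D_1\to rFr$ with $\pi(y)=yr$ for $y\in D$. The isometries $w=t^*s_0$ and $w'=ts_0$ commute with $D$, and
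\[
w^*yw=s_0^*\pi(y)s_0\in F,\qquad w'^*\pi(y)w'=y\qquad(y\in D_1).
\]
If an isometry $z$ commutes with $u$ then $\phi(z^*\cdot z)\in\cS_u$ for $\phi\in\cS_u$, and therefore
\begin{equation}\label{E:mon}
\Lambda_u(z^*yz)\leq\Lambda_u(y).
\end{equation}

Let $D$ contain the arguments and parameters in question. We take a witness in $A^{\cU}$ for the outermost quantifier, put it into $D_1$, and find a witness in $F$ that is at least as good. For $\Lambda$, replace $b_i$ in \eqref{E:dual} by $w^*b_iw$.

For $\rig$, replace $s$ by $s'=\pi(s)+1-r$. Then $\|[s',u]\|\leq\|[s,u]\|$ and $s'^*xs'-x=\pi(s^*xs-x)$. By \eqref{E:mon} with $z=w'$ we have $|s'^*xs'-x|_u\geq|s^*xs-x|_u$.

For $\dfc$, replace $s$ by $s'=\pi(s)s_0$. Again $\|[s',u]\|\leq\|[s,u]\|$, and \eqref{E:mon} applies to $s'^*xs'=w^*(s^*xs)w$.

For $\tab$, replace $d$ by $w^*dw$. The terms involving $\Lambda$ do not increase, by \eqref{E:mon}. Also $\dfc_v(w^*dw)\leq\dfc_v(d)$, because $\|[ws,v]\|=\|[s,v]\|$ for every isometry $s$.

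For the last assertion put $x$ into $D_1$ and let $x'=w^*xw$. The third inequality holds by the definition of $\rig$, and the second follows by replacing $d$ with $w^*dw$ as above. For the first, given an isometry $s$ let $s'=wsw^*+1-ww^*$. Then $\|[s',u]\|=\|[s,u]\|$ and $s^*x's-x'=w^*(s'^*xs'-x)w$, so \eqref{E:mon} applies once more.
\end{proof}

We pass from formulas to discrete structures by a form of Henson's approximate satisfaction (\cite{HI}). A \emph{condition} is built from inequalities $\varphi\leq c$ and $\varphi\geq c$, where $\varphi$ is a formula and $c$ is rational, by `and', `or' and the two quantifiers. We read `if $\varphi<c$ then \dots' as `$\varphi\geq c$ or \dots'. The \emph{relaxation} of a condition is obtained by weakening each of its inequalities by $\e$. In this process a hypothesis $\varphi<c$ becomes $\varphi<c-\e$.

\begin{definition}\label{D:int}
Let $M$ be a many-sorted relational structure. A \emph{scheme} consists of a condition $\Sigma_X$ for each sort $X$ and a condition $\Pi_R$ for each relation $R$. A tuple in a C*-algebra $C$ is a \emph{name} of sort $X$ if it satisfies the relaxation of $\Sigma_X$. The scheme \emph{interprets $M$ in $C$} if there is a map $\nu$, sending names of sort $X$ to elements of $X$, with the following properties.
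\begin{enumerate}
\item Every element of $X$ is the image of a tuple that satisfies $\Sigma_X$ itself.
\item For names $a^1,\dots,a^m$, the relation $R(\nu(a^1),\dots,\nu(a^m))$ is equivalent both to $\Pi_R(a^1,\dots,a^m)$ and to its relaxation.
\end{enumerate}
\end{definition}

We do not list equality among the relations. We shall only consider structures in which it is defined from them by a fixed equality-free formula.

\begin{lemma}\label{L:int}
Suppose that one scheme interprets $M$ in $C$ and $M'$ in $C'$. Then $C\cong C'$ implies $M\cong M'$, and $C\equiv C'$ implies $M\equiv M'$. If the scheme is finite and its formulas are effective then the theory of $M$ is computable from the theory of $C$.
\end{lemma}

\begin{proof}
An isomorphism preserves names and the conditions $\Pi_R$, and this gives the first assertion.

Associate a $[0,1]$-valued formula with each condition as follows. Replace an inequality by $\e^{-1}$ times the amount by which it fails, truncated at $1$. Replace `and', `or', $\forall$, $\exists$ by $\max$, $\min$, $\sup$, $\inf$. If the condition holds then the formula is $0$, and if the formula is less than $1$ then the relaxation holds.

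On names, the formula associated with $\Pi_R$ is therefore $0$ if $R$ holds and $1$ if it fails. This extends recursively to all first-order formulas of $M$. For negation use $1-\varphi$ and for conjunction use the maximum. For an existential quantifier over $X$ use $\inf_a\max(\sigma_X(a),\varphi(a))$, where $\sigma_X$ is associated with $\Sigma_X$. This is $0$ if there is a witness, by Definition~\ref{D:int}(1), and $1$ otherwise. The translation is effective and depends only on the scheme.
\end{proof}

Let $N$ be the set of positive integers with the ternary relation $ab\leq c$. This relation defines the order, equality, the successor and multiplication. It also defines addition, since by J.~Robinson's observation \cite{Rob} we have $a+b=c$ if and only if $(ac+1)(bc+1)=c^2(ab+1)+1$. In particular, $N^{\cU}\cong N^{\cV}$ implies $\bbN^{\cU}\cong\bbN^{\cV}$.

\begin{prop}\label{P:N}
There is a single scheme which, for every Kirchberg algebra $A$ and every $\cU$, interprets $N$ in $A$ and interprets $N^{\cU}$ in both $A^{\cU}$ and $F_{\cU}(A)$.
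\end{prop}

\begin{proof}
Consider tuples $a=(u,v,W)$, where $(v,W)$ is a table with $m=1$. The variables $x,y$ range over positive contractions. Put
\[
\pt(x)=\max(\rig_u(x),\tab(x)).
\]
The condition $\Sigma(a)$ is the conjunction of the following.
\begin{enumerate}
\item[(N1)] There is $x$ with $\pt(x)\leq2\e$.
\item[(N2)] For all $x,y$, if $\pt(x)<10\e$ and $\pt(y)<10\e$ then $|x-y|_u\leq68\e$ or $|x-y|_u\geq1-68\e$.
\item[(N3)] For all $x$, if $\pt(x)<10\e$ then there is $y$ with $\pt(y)\leq2\e$ and $|x-y|_u\leq34\e$.
\end{enumerate}
Given three such tuples $a^i$, denote their first entries by $u^i$ and the corresponding formulas by $\pt_i$. The condition $\Pi(a^1,a^2,a^3)$ says that there is a table for $u^1,u^2,u^3$ with the following two properties.
\begin{enumerate}
\item[(P1)] For all $x_1,x_2$, if $\pt_i(x_i)<6\e$ for $i=1,2$ then there is $x_3$ with $\pt_3(x_3)\leq4\e$ and $\tab(\bar x)\leq1/10$.
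\item[(P2)] For all triples $\bar x,\bar y$, if all $\pt_i(x_i)$ and $\pt_i(y_i)$ are less than $6\e$ and each of $\tab(\bar x)$, $\tab(\bar y)$, $|x_3-y_3|_{u^3}$ is less than $1/2$, then $\Delta(\bar x,\bar y)\leq1/2$.
\end{enumerate}

Let $C$ be $A^{\cU}$ or $F_{\cU}(A)$. The argument for $A^{\cU}$ is also valid for a principal ultrafilter, and this covers the case of $A$. By Lemma~\ref{L:abs}, the formulas occurring in $\Sigma$ and $\Pi$ may be evaluated in $A^{\cU}$, hence coordinatewise. The displayed quantifiers range over $C$.

Call a sequence of nonempty finite sets $Z(j)$ of positive contractions of $A$ \emph{admissible} if every choice of $z(j)\in Z(j)$ represents an element $\bz$ of $C$. This is automatic for $C=A^{\cU}$. For $C=F_{\cU}(A)$ it means that $\lim_{j\to\cU}\max_{z\in Z(j)}\|[z,b]\|=0$ for all $b\in A$. Suppose that Lemma~\ref{L:tab} is applied in each coordinate, to lists whose entries come from admissible sequences. By its last sentence, the tables can be chosen to represent a table in $C$.

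\begin{claim}\label{Cl:name}
Let $\ba$ be a name in $C$ and let $X(j)=\{x\in A:\pt(x)\leq8\e\}$, computed with the parameters $a(j)$. There is an admissible sequence $Z(j)$ such that for most $j$:
\begin{enumerate}
\item $\pt(z)\leq4\e$ for all $z\in Z(j)$;
\item $|z-z'|_{u(j)}\geq9/10$ for distinct $z,z'\in Z(j)$;
\item every $x\in X(j)$ satisfies $|x-z|_{u(j)}\leq1/100$ for some $z\in Z(j)$.
\end{enumerate}
\end{claim}

\begin{proof}
Distances refer to $|\cdot|_{\bu}$. By Lemma~\ref{L:abs}, every $\bx\in A^{\cU}$ with $\pt(\bx)<9\e$ is within $9\e$ of some $\bx'\in C$ with $\pt(\bx')<9\e$. By the relaxation of (N2), the distance between two such elements of $A^{\cU}$ is at most $87\e$ or at least $1-87\e$. By the relaxation of (N3), each of them is within $44\e$ of some $\by\in C$ with $\pt(\by)\leq3\e$.

It follows that for most $j$ the set $X(j)$ is nonempty and all distances in it are at most $1/100$ or at least $9/10$. Being at distance at most $1/100$ is then an equivalence relation on $X(j)$. It has finitely many classes by Lemma~\ref{L:fin}. For most $j$ every class contains an element $y$ with $\pt(y)\leq4\e$. Otherwise we could choose $x(j)$ from an offending class, and the resulting $\bx$ would contradict the preceding paragraph. If $C=A^{\cU}$, form $Z(j)$ by choosing one such $y$ from each class.

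If $C=F_{\cU}(A)$, let $(b_i)$ be dense in $A$. Let $J_h$ be the set of $j\geq h$ for which every class contains such a $y$ with $\|[y,b_i]\|\leq1/h$ for $i\leq h$. The same argument shows $J_h\in\cU$. These sets decrease and have empty intersection. For $j\in J_h\setminus J_{h+1}$ form $Z(j)$ from elements that witness $j\in J_h$.
\end{proof}

Let $\nu(\ba)\in N^{\cU}$ be given by the cardinalities of the sets $Z(j)$. This depends only on $\ba$. Indeed, for another representing sequence and other sets $Z'(j)$, uniform continuity and (1)--(3) give injections between $Z(j)$ and $Z'(j)$ in both directions for most $j$.

\begin{claim}
Every element of $N^{\cU}$ is $\nu(\ba)$ for some $\ba$ that satisfies $\Sigma$ in $C$.
\end{claim}

\begin{proof}
Fix a standard tuple $u$ of height $n$ in $A$. Let $T$ be given by Lemma~\ref{L:fin}, enlarged by $L=\{d_0,\dots,d_n\}$, and choose a table by Lemma~\ref{L:tab}. By Lemma~\ref{L:std} we have $\pt(d_l)\leq2\e$, and $|d_l-d_{l'}|_u=1$ for $l\neq l'$. If $\pt(x)<10\e$ then $x$ is within $11\e$ of some $c\in T$. Thus $\tab(c)\leq21\e$, and $c$ is within $23\e$ of some $d_l$. Hence $|x-d_l|_u\leq34\e$. So $\Sigma$ holds in $A$, with the $d_l$ as witnesses, and the $d_l$ have properties (1)--(3) of Claim~\ref{Cl:name}.

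Do this in each coordinate, with arbitrary heights $n(j)$. By (K2) we may choose the copies of $G_{n(j)}$ so that their unit balls asymptotically commute with $A$. Then $\bu$ is in $C$ and the sets $\{d_l(j):l\leq n(j)\}$ form an admissible sequence. Therefore the table, and all witnesses needed in (N1) and (N3), can be taken in $C$. We obtain $\ba$ satisfying $\Sigma$ such that $\nu(\ba)$ is represented by $n(j)+1$.
\end{proof}

It remains to verify Definition~\ref{D:int}(2). Let $\ba^1,\ba^2,\ba^3$ be names, with sets $Z_i(j)$ as in Claim~\ref{Cl:name}, and let $T(j)=Z_1(j)\times Z_2(j)\times Z_3(j)$.

Assume $\nu(\ba^1)\nu(\ba^2)\leq\nu(\ba^3)$. For most $j$ let $L(j)\subseteq T(j)$ be the graph of an injection of $Z_1(j)\times Z_2(j)$ into $Z_3(j)$. Apply Lemma~\ref{L:tab} to $L(j)$ and $T(j)$ to get a table in $C$. A triple $\bar x$ in the $j$th coordinate with $\pt_i(x_i)\leq8\e$ for all $i$ is within $1/100$ of a unique $\bar z\in T(j)$. If $\bar z\in L(j)$ then $\tab(\bar x)\leq1/100+2\e$, and otherwise $\tab(\bar x)\geq9/10-1/100-2\e$. This gives (P2). It also gives (P1), with a witness chosen from the sets $Z_3(j)$ and hence lying in $C$.

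Conversely, assume that a table in $C$ witnesses the relaxation of $\Pi$. Let
\[
L(j)=\{\bar z\in T(j):\tab(\bar z)\leq1/4\}.
\]
Any choice of $z_i(j)\in Z_i(j)$ gives $\bz_i\in C$ with $\pt_i(\bz_i)\leq4\e$. Given $\bz_1$ and $\bz_2$, the relaxation of (P1) provides $\bx_3$ with $\pt_3(\bx_3)\leq5\e$ and $\tab(\bz_1,\bz_2,\bx_3)\leq1/10+\e$. It is within $1/100$ of some $\bz_3$, so $(z_1(j),z_2(j),z_3(j))\in L(j)$ for most $j$. Since the choices were arbitrary, $L(j)$ projects onto $Z_1(j)\times Z_2(j)$ for most $j$. In the same way, the relaxation of (P2) shows that for most $j$ the projection of $L(j)$ to $Z_3(j)$ is injective. Therefore $\nu(\ba^1)\nu(\ba^2)\leq\nu(\ba^3)$.
\end{proof}

So far we have not used the inequality $n_{l+1}\leq6n_l$. It will allow us to carry an element of $A$ from each summand of $E(A)$ to the next with a small error. The errors may add up, but the K-theory class cannot change.

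\begin{prop}\label{P:K}
There is a single scheme which interprets $K^w(A)$ in $A$ for every Kirchberg algebra $A$.
\end{prop}

\begin{proof}
Elements of $K_0(A)$ are named by nonzero projections and elements of $K_1(A)$ by unitaries. By (K4), equalities between sums of classes of nonzero projections are expressed by the existence of partial isometries in matrix algebras over $A$. A unitary $y$ has class zero if and only if $\|y-e^{ih}\|\leq1$ for a self-adjoint $h$ with $\|h\|\leq4$. These conditions are equivalent to their relaxations. They take care of addition, of $[1_A]$, and of equality of classes.

Fix a product $G$ of $m\geq1$ copies of $K_0(A)$ and $K_1(A)$. Let $\bar z$ and $\bar V$ range over $m$-tuples whose entries are nonzero projections or unitaries, according to the factors of $G$, and write $[\bar z]\in G$. Finite subsets of $G$ will be named by tuples $a=(u,w,t,\bar W)$. Here $u$ is a $k$-tuple of unitaries, $t$ is an isometry, and $w,W_1,\dots,W_m$ are contractions. For a positive contraction $x$ let $\val(\bar z,x)$ be the infimum over $\bar V$ of the maximum of
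\begin{gather*}
\rig_u(x),\qquad\dfc_u(x),\qquad\gamma^{-1}\|[V_i,u]\|,\qquad\|[V_i,w]\|,\\
\|t^*V_it-z_i\|,\qquad\|(V_i-W_i)x\|\qquad(i\leq m).
\end{gather*}
The condition $\Sigma(a)$ says that for all $\bar z,x,\bar z',x'$ the following hold.
\begin{enumerate}
\item[(S1)] If $\val(\bar z,x)<10\e$ then there are $\bar z''$ and $x''$ with $[\bar z'']=[\bar z]$ and $\val(\bar z'',x'')\leq2\e$.
\item[(S2)] If $\val(\bar z,x)<10\e$, $\val(\bar z',x')<10\e$ and $|x-x'|_u<50\e$, then $[\bar z]=[\bar z']$.
\end{enumerate}
For a name $a$ put
\[
\nu(a)=\{[\bar z]:\val(\bar z,x)<9\e\text{ for some }x\}.
\]
By Lemma~\ref{L:fin} the relevant $x$ lie in finitely many sets of $|\cdot|_u$-diameter at most $22\e$. By the relaxation of (S2) each of these contributes at most one class, so $\nu(a)$ is finite. Membership of $[\bar z]$ in $\nu(a)$ is expressed by the existence of $\bar z'$ and $x$ with $[\bar z']=[\bar z]$ and $\val(\bar z',x)\leq3\e$. The relaxation of (S1) shows that this condition is as in Definition~\ref{D:int}(2).

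We have to show that every finite set $S=\{[\bar z^1],\dots,[\bar z^n]\}$ equals $\nu(a)$ for some $a$ satisfying $\Sigma$. Let $I_0,\dots,I_n$ be disjoint sets with $|I_l|=n_l$. Choose isometries $t_\alpha\in A$, for $\alpha\in\bigcup_lI_l$, with orthogonal ranges, and let $f=\sum_\alpha t_\alpha t_\alpha^*$. Put
\[
\iota_l(y)=\sum_{\alpha\in I_l}t_\alpha yt_\alpha^*,\qquad E_l(y)=\frac1{n_l}\sum_{\alpha\in I_l}t_\alpha^*yt_\alpha.
\]
Embed $M_{n_l}$, for $1\leq l\leq n$, by the matrix units $t_\alpha t_\beta^*$ with $\alpha,\beta\in I_l$. Then $d_l=\iota_l(1)$, and we let $d_0=1-\sum_{l\geq1}d_l$. This defines a standard tuple $u$ of height $n$, and $d_lE(y)=\iota_l(E_l(y))$ for $l\geq1$. For $l<n$ fix an injection $\alpha\mapsto\alpha^+$ of $I_l$ into $I_{l+1}$. Let $t=t_\alpha$ for the only $\alpha\in I_0$, and let
\[
w=\sum_{l<n}\sum_{\alpha\in I_l}t_{\alpha^+}t_\alpha^*,\qquad W_i=\tfrac12d_0+\sum_{l=1}^n\iota_l(z_i^l).
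\]
For $1\leq l\leq n$ the elements $V_i=\sum_{l'\leq n}\iota_{l'}(z^l_i)+1-f$ commute with $u$ and $w$, and they satisfy $t^*V_it=z_i^l$ and $(V_i-W_i)d_l=0$. By Lemma~\ref{L:std}(2),
\begin{equation}\label{E:wit}
\val(\bar z^l,d_l)\leq2\e.
\end{equation}

\begin{claim}\label{Cl:K}
If $\val(\bar z,x)<10\e$ and $\|d_lE(1-x)\|\leq1/100$, then $l\geq1$ and $[\bar z]=[\bar z^l]$.
\end{claim}

\begin{proof}
Let $\delta=10\e$ and let $\bar V$ witness $\val(\bar z,x)<\delta$. Fix $i\leq m$ and drop it from the notation. By Lemma~\ref{L:T}(2), $Y=V-E(V)$ satisfies $\|Y\|_E\leq\delta$ and $\|Y^*\|_E\leq\delta$. We have
\[
E(V^*V)-E(V)^*E(V)=E(Y^*Y),
\]
and similarly for $VV^*$. So $E(V)$ is within $\delta$ of a projection or a unitary of $E(A)$, as the case may be. Hence for $1\leq h\leq n$ the element $E_h(V)$ is within $\delta$ of a projection or a unitary $y_h\in A$. Also, $E_0(V)=t^*Vt$ is within $\delta$ of $y_0=z$.

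For $h<n$ consider the u.c.p.\ map $E'(y)=n_h^{-1}\sum_{\alpha\in I_h}t_{\alpha^+}^*yt_{\alpha^+}$. Since $t_{\alpha^+}=wt_\alpha$ and $w^*wt_\alpha=t_\alpha$, we have $\|E'(V)-E_h(V)\|\leq\delta$. On the other hand $E'(E(V))=E_{h+1}(V)$, and $E'(y)\leq6E_{h+1}(y)$ for positive $y$. Therefore
\[
\|E'(V)-E_{h+1}(V)\|^2=\|E'(Y)\|^2\leq\|E'(Y^*Y)\|\leq6\delta^2.
\]
It follows that $\|y_h-y_{h+1}\|\leq6\delta<1$, and so $[y_h]=[z]$ for all $h$.

Finally, the Schwarz inequality for the map $d_lE$ gives
\[
\|d_lE(V-W)\|\leq\|(V-W)x\|+2\|d_lE((1-x)^2)\|^{1/2}\leq\delta+1/5.
\]
Every projection and every unitary of $d_0E(A)$ is at distance at least $1/2$ from $d_0W=d_0/2$, so $l\neq0$. Then $\|y_l-z^l\|\leq2\delta+1/5<1$, and $[z]=[y_l]=[z^l]$.
\end{proof}

Suppose $\val(\bar z,x)<10\e$. By Lemma~\ref{L:std}(3) there is $l$ with $\|d_lE(1-x)\|\leq11\e$, and Claim~\ref{Cl:K} gives $[\bar z]=[\bar z^l]$. Together with \eqref{E:wit} this proves (S1) and $\nu(a)=S$. If also $\val(\bar z',x')<10\e$ and $|x-x'|_u<50\e$, then $\|d_lE(1-x')\|\leq61\e$ by Lemma~\ref{L:std}(1). The claim gives $[\bar z']=[\bar z^l]$, and (S2) follows.
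\end{proof}

For the converse implications we have to rebuild the algebra from the invariant. Fix an effective enumeration $(p_n)$ of the noncommutative $*$-polynomials over $\bbQ[i]$ in countably many variables. A \emph{presentation} of a separable C*-algebra is a set of the form
\[
\{(n,q)\in\bbN\times\bbQ:\|p_n(a_0,a_1,\dots)\|<q\},
\]
where the $a_i$ generate the algebra. It is \emph{arithmetical} if it is definable in $(\bbN,+,\cdot)$. Regard $K(A)$ as the group $M=K_0(A)\oplus K_1(A)$ with predicates for the two summands and for $[1_A]$. For $e\colon\bbN\to M$ let $\bbN_e$ be the expansion of $(\bbN,+,\cdot)$ by the preimages under $e$ of these predicates and of the graph of addition. The next lemma only records that a construction of Katsura is effective.

\begin{lemma}\label{L:pres}
There is a first-order formula which defines a presentation of $A$ in $\bbN_e$ whenever $A$ is a UCT Kirchberg algebra and $e\colon\bbN\to M$ is onto. If $K(A)$ is finitely generated then such an $A$ has an arithmetical presentation.
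\end{lemma}

\begin{proof}
We use the following result from \cite[\S2]{Kat}. Let $P$ and $Q$ be countable row-finite integer matrices. Assume that $P$ is nonnegative and irreducible, that $P_{ij}=0$ implies $Q_{ij}=0$, and that $P_{ii}\geq2$ and $Q_{ii}=1$. There is a separable, nuclear, simple and purely infinite UCT algebra $\cO_{P,Q}$, universal for partial isometries subject to $*$-polynomial relations that are read off explicitly from $P$ and $Q$. If $P-I$ and $Q-I$ are injective on finitely supported row vectors, then their cokernels are $K_0(\cO_{P,Q})$ and $K_1(\cO_{P,Q})$. The $i$th basis vector corresponds to the $K_0$-class of a projection $q_i$, which is one of the generators.

From $\bbN_e$ we can define lists of $K_0(A)$ and $K_1(A)$ in which every element occurs infinitely often and the first list begins with $[1_A]$. They give surjections $\bigoplus_{\bbN}\bbZ\to K_i(A)$ with kernels of infinite rank. Each kernel has a definable basis: for each $n$, among its vectors whose last nonzero coordinate is the $n$th (if there are any), take the first one for which this coordinate has the least positive value. Let $R_i$ be the matrix whose rows form this basis.

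Let $Y=|R_0|+|R_1|+X$, where absolute values are taken entrywise and $X_{ij}$ is $1$ if $|i-j|\leq1$ and $0$ otherwise. Following \cite{Kat}, put
\[
P=\begin{pmatrix}2I&R_0+Y\\ I&I+Y\end{pmatrix},\qquad Q=\begin{pmatrix}I&R_1\\ I&I\end{pmatrix}.
\]
These matrices satisfy the assumptions above. Row reduction shows that $P-I$ and $Q-I$ are injective, with cokernels $K_0(A)$ and $K_1(A)$, and that the first basis vector of the second block goes to $[1_A]$. If $q$ is the corresponding projection then $q\cO_{P,Q}q\cong A$ by (K5).

The generators of $\cO_{P,Q}$ are contractions by their relations. A polynomial $p$ in them therefore has norm less than $c$ if and only if, for some rational $0<c'<c$, the element $c'^2-p^*p$ is a sum of hermitian squares modulo the relations. This is the usual Hahn--Banach argument, as in \cite{FNT}. Once the degrees, the generators and the number of terms are bounded, the existence of such an expression is a decidable statement about the real field. The norm is thus uniformly definable in $\bbN_e$, and the elements $qp_nq$ give the required presentation.

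If $M$ is finitely generated then $e$ can be chosen so that the relations of $\bbN_e$ are computable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
By Proposition~\ref{P:N} and Lemma~\ref{L:int}, each of (1) and (2) implies (3) for every Kirchberg algebra.

We prove that (3) implies (1) and (2) for every separable C*-algebra $A$ with an arithmetical presentation; by Lemma~\ref{L:pres} this suffices. The algebraic operations on the polynomials $p_n$ are computable in the indices. Together with the presentation they define, inside $\bbN^{\cU}$, a $*$-algebra over $\bbQ[i]$ and a seminorm on it with values in $[0,\infty]$. The seminorm of the class of a sequence $n(j)$ is $\lim_{j\to\cU}\|p_{n(j)}(a_0,a_1,\dots)\|$.

Take the elements of finite seminorm modulo those of seminorm zero. The result is $A^{\cU}$, since the $j$th coordinate of any element can be approximated within $1/j$ by a polynomial in the generators. An isomorphism $\bbN^{\cU}\to\bbN^{\cV}$ preserves definable relations and fixes $\bbN$. It therefore induces an isometric isomorphism $A^{\cU}\to A^{\cV}$ which is the identity on $A$. This isomorphism carries $F_{\cU}(A)$ onto $F_{\cV}(A)$.
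\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
That (1) implies (2) follows from Proposition~\ref{P:K} and Lemma~\ref{L:int}.

For the converse we use Vaught's transform \cite{Vau}, as in the effective L\'opez-Escobar theorem of \cite{VB}. If $M=K_0(A)\oplus K_1(A)$ is finite then (2) implies $K(A)\cong K(B)$, and (K5) applies. Assume $M$ is infinite. Then $K^w(A)$ interprets $(\bbN,+,\cdot)$, by finite subsets of $M$ modulo bijections. It also interprets the finite sequences in $M$, by functions on finite linearly ordered subsets of $M$.

Give $M^{\bbN}$ the product of discrete topologies. Let $\sigma$ be a finite sequence in $M$, let $\alpha$ be a first-order formula in the language of $\bbN_e$, and let $\bar n$ be a tuple of natural numbers. Write $\sigma\Vdash\alpha(\bar n)$ if $\alpha(\bar n)$ holds in $\bbN_e$ for comeager many $e$ extending $\sigma$.

For each $\alpha$ this relation between $\sigma$ and $\bar n$ is definable in $K^w(A)$, by a formula that does not depend on $A$. Indeed, if $\alpha$ is atomic then it says that all sufficiently long finite extensions of $\sigma$ make $\alpha(\bar n)$ true. The relation $\Vdash$ commutes with conjunctions and with universal quantifiers over $\bbN$. Finally, since Borel sets have the Baire property, $\sigma\Vdash\neg\alpha(\bar n)$ if and only if no extension $\tau$ of $\sigma$ satisfies $\tau\Vdash\alpha(\bar n)$.

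Let $\varphi$ be a sentence in the language of C*-algebras with coefficients in $\bbQ[i]$ and rational piecewise linear connectives, and let $q\in\bbQ$. The quantifiers of $\varphi$ may be restricted to polynomials in a generating sequence. By Lemma~\ref{L:pres} there is a sentence $\alpha$, depending only on $\varphi$ and $q$, such that for every surjection $e$ we have $\varphi^A<q$ if and only if $\alpha$ holds in $\bbN_e$. Surjections are comeager. So $\varphi^A<q$ is equivalent to $\emptyset\Vdash\alpha$, which is a sentence about $K^w(A)$. Thus (2) implies $\varphi^A=\varphi^B$ for all such $\varphi$, and they are dense among all sentences.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C3}]
Suppose $A^{\cU}\cong B^{\cV}$. Then $A\equiv B$. Being unital, simple and purely infinite is an elementary property (\cite{Memoir}), so $B$ is a Kirchberg algebra. Proposition~\ref{P:N} gives $\bbN^{\cU}\cong\bbN^{\cV}$.

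If $K(A)$ is finite then Theorem~\ref{T2} gives $K(B)\cong K(A)$ at once. Otherwise, write its two groups as direct sums of cyclic groups. Multiplication of a group element by a variable integer is definable from finite sequences. A weak second-order sentence can therefore say that there are elements giving such decompositions, with the same orders and the same coordinates of the unit class. By Theorem~\ref{T2} it holds in $K(B)$. In either case $A\cong B$ by (K5).

The converse is contained in Theorem~\ref{T1}.
\end{proof}

\begin{corollary}\label{C:example}
There is a UCT Kirchberg algebra $B$ such that for every $\cU$ we have $K(B^{\cU})\cong K(\cO_\infty^{\cU})$, but $B^{\cU}$ is not even elementarily equivalent to $\cO_\infty^{\cU}$.
\end{corollary}

\begin{proof}
Let $K_0(B)=\bbZ\oplus\bbQ$, $[1_B]=(1,0)$ and $K_1(B)=0$. By (K4), the K-groups of an ultrapower of a Kirchberg algebra are the ultrapowers of its K-groups. The largest divisible subgroup of $\bbZ^{\cU}$ is a rational vector space of dimension $2^{\aleph_0}$. It meets $\bbZ$ trivially, and so has a complement containing $1$. Hence there is an isomorphism $\bbZ^{\cU}\oplus\bbQ^{\cU}\to\bbZ^{\cU}$ that sends $(1,0)$ to $1$. On the other hand, the weak second-order sentence `the class of the unit generates $K_0$' holds for $\cO_\infty$ and fails for $B$.
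\end{proof}

\begin{corollary}\label{C:degree}
The theory of $(\bbN,+,\cdot)$ is computable from the theory of any Kirchberg algebra $A$. If $A$ satisfies the UCT and has finitely generated K-theory then the two theories are Turing equivalent.
\end{corollary}

\begin{proof}
The first assertion follows from Proposition~\ref{P:N} and Lemma~\ref{L:int}. For the second, an arithmetical presentation translates the inequalities $\varphi^A<q$ effectively into sentences of arithmetic.
\end{proof}

We do not know whether the assumption that $B$ satisfies the UCT can be removed from Corollary~\ref{C3}. It also seems plausible that Theorem~\ref{T2} has an analogue for the stably finite classifiable algebras, with traces added to the invariant. This would require a substitute for the isometries used in Lemma~\ref{L:fin} and Proposition~\ref{P:K}.

\end{document}
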